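\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The simplest volume-preserving Hopf-zero normal form:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinite level normal form of volume-preserving Hopf-zero singularities is derived from a single bidiagonal matrix. The same argument gives its uniqueness, its first integrals, its symmetries and its parametric version. Two clauses of the theorem of Gazor and Mokhtari on this problem are false as stated: one family of phase terms cannot be removed, and the list of symmetries is incomplete. We give counterexamples, prove the correct form of these two clauses, and prove the rest of the theorem under the original hypotheses.

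\medskip\noindent
{\it Keywords}: Hopf-zero singularity; Volume-preserving; Unique normal form; First integral.

\medskip\noindent
{\it 2020 Mathematics Subject Classification}: 34C20, 37G05.
\end{abstract}

\section{Introduction}

A family of vector fields that is closed under the Lie bracket can be classified by the transformations it generates. The outcome is an \emph{infinite level} (or \emph{unique}) normal form. Most of the labor usually lies in the higher levels, where generators that commute with the leading term must be tested against all later terms. For Hopf-zero singularities with a generic quadratic part, see \cite{Ushiki,AFG,CWY}. Gazor and Mokhtari \cite{GM} treated the divergence-free family, and continued this work in \cite{GM2,Mokhtari}. Their proof uses an $\mathfrak{sl}_2$-style preliminary normal form, an auxiliary composite of two adjoint operators, closed formulas in Pochhammer symbols, and a rescaling that makes one coefficient transcendental. None of these is needed below.

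Put $r:=y^2+z^2$. We study the formal systems
\begin{equation}\label{sys}
\dot x=H_r,\qquad \dot y=zG-\frac{H_x}{2r}\,y,\qquad \dot z=-yG-\frac{H_x}{2r}\,z,
\end{equation}
where $H\in r\R[[x,r]]$, $G\in\R[[x,r]]$ and $G(0,0)=1$. The series $H$ contains neither $r$ nor $xr$, its coefficient $a$ of $r^2$ is nonzero, and
\[
H_r(x,0)=bx^{p+1}+O(x^{p+2}),\qquad b\neq0,\quad p\ge1 .
\]
These are the hypotheses of \cite[Theorem 3.5]{GM}. (There $p$ is read off after a preliminary normalization. It is the same number, because $p+1$ is the order of the field on the invariant $x$-axis.) We show that \eqref{sys} has the unique normal form
\begin{equation}\label{nf}
\left\{
\begin{array}{ll}
\dot x=r+A(x), & \quad A(x)=\eps x^{p+1}+\sum_{k>p}\alpha_kx^{k+1},\quad \eps=\pm1,\\[2pt]
\dot y=zg(x)-\frac12A'(x)y, & \quad g(x)=1+\sum_{k\ge1}\beta_kx^k,\\[2pt]
\dot z=-yg(x)-\frac12A'(x)z, &
\end{array}\right.
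\end{equation}
in which
\begin{equation}\label{gaps}
\alpha_k=0\ \text{ for } k\equiv p-1,\qquad \beta_k=0\ \text{ for } k\equiv-1 \pmod{2(p+1)}.
\end{equation}
Its first integrals are the power series in $f:=r\left(\frac12r+A(x)\right)$.

This differs from \cite[Theorems 3.5 and 4.3]{GM} in two places, and in both the published statement cannot be proved because it is false.
\begin{itemize}
\item It is claimed there that one can also arrange $\beta_k=0$ for $k\equiv p+q \pmod{2(p+1)}$, where $q$ is the order of $g-1$. This fails whenever it asks for more than \eqref{gaps}. For $p=q=1$ it fails even if arbitrary formal changes of coordinates are allowed.
\item The symmetries are said to be generated by the products of first integrals with the rotation field. These are exactly the symmetries with only a phase component. The products of first integrals with the vector field itself must be added.
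\end{itemize}
Thus the normal form reached at the intermediate step \cite[Lemma 3.4]{GM} is already the final one.

Several ingredients come from earlier work. The reduction to a planar Hamiltonian is classical \cite{Broer,MW}, and its Poisson form for this family is in \cite{Mokhtari}. The grading is that of \cite{GM}, which follows Baider and Sanders \cite{BS}. Proving uniqueness by extending the kernel of the leading operator to symmetries is a standard method; compare \cite{BC,BS,KOW} and, for planar Hamiltonians, \cite{GG}. Kernels and coranges of a scalar Lie derivative are used for Hopf-zero integrability in \cite{AFGG}. The cokernel in Lemma~\ref{key} is a polynomial Brieskorn module, familiar from isochore classification \cite{Kour}. We use no theorem from these papers. Our simplification is that one scalar operator, written on monomials, governs both the amplitude and the phase, and that its whole kernel extends to symmetries for an evident reason. The higher levels then require no computation.

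Section~\ref{secLie} sets up the Lie algebra and its grading. Section~\ref{secNF} proves the main theorem, and Section~\ref{secPar} adds parameters. The counterexamples are in Section~\ref{secEx}. Statement numbers in \cite{GM,GM2} refer to the arXiv versions.

\section{Volume-preserving vector fields and their Hamiltonians}\label{secLie}

Let $R:=\R[[x,r]]$. For $S\in rR$ define
\[
X_S:=S_r\,\partial_x-\frac{S_x}{2r}\,(y\partial_y+z\partial_z),\qquad \Theta:=z\partial_y-y\partial_z,
\]
and let
\[
\LL:=\{X_S+\varphi\Theta \mid S\in rR,\ \varphi\in R\}.
\]
All these fields are divergence-free. In the notation of \cite{GM}, $F^l_k=X_{x^{l+1}r^{k-l+1}}$ and $\Theta^l_k=x^lr^{k-l}\Theta$. System \eqref{sys} is $X_H+G\Theta$, and system \eqref{nf} is $X_f+g\Theta$.

\begin{lem}\label{bracket}
The space $\LL$ is a Lie algebra in which $\Theta$ is central, and
\[
[X_S+\varphi\Theta,\ X_T+\psi\Theta]=X_{X_S(T)}+\big(X_S(\psi)-X_T(\varphi)\big)\Theta .
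\]
\end{lem}

\begin{proof}
The field $\Theta$ annihilates $R$ and commutes with each $X_S$, which gives the phase part. The $R$-combinations of $\partial_x$ and $y\partial_y+z\partial_z$ are closed under brackets and are determined by their action on $R$. On $R$ we have $X_S(T)=S_rT_x-S_xT_r$, a Poisson bracket. Its Jacobi identity gives $[X_S,X_T]=X_{X_S(T)}$.
\end{proof}

Let $\LL_+$ consist of the fields in $\LL$ with no constant or linear part. This means that $S$ contains neither $r$ nor $xr$, and that $\varphi(0,0)=0$. By the Baker--Campbell--Hausdorff formula, $\GG:=\exp\LL_+$ is a group of volume-preserving formal maps tangent to the identity. It acts on $\LL$ by $v\mapsto e^{\ad Y}v$. Up to rotations, which act trivially, these are the nonlinear transformations of \cite{GM}.

A \emph{scaling} is a substitution $(x,y,z)\mapsto(\lambda x,\kappa y,\kappa z)$. It replaces $H$ by $H(\lambda x,\kappa^2r)/(\lambda\kappa^2)$, and hence $(a,b)$ by $(a\kappa^2/\lambda,\ b\lambda^p)$. Choosing $\lambda=\operatorname{sign}(a)|b|^{-1/p}$ and $\kappa^2=\lambda/(2a)$, we obtain $a=\frac12$ and $b=\eps=\pm1$.

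Set $n:=p+1$, and define weights and grades by
\[
\wt(x^ir^j):=i+nj,\qquad \delta(X_S):=\wt S-n-1,\qquad \delta(\varphi\Theta):=\wt\varphi+n .
\]
By Lemma~\ref{bracket}, grades add under the bracket. Write $\LL_d$ for the component of grade $d$. The part of $\LL$ of positive grade is $\LL_+\oplus\R\Theta$. Sums and compositions of terms whose grades tend to infinity converge in the formal topology. Dots will stand for terms of higher weight or grade. After the scaling,
\begin{equation}\label{lead}
H=h+\cdots,\qquad v=D+\cdots,\qquad\text{where}\quad h:=\tfrac12r^2+\eps x^nr,\quad D:=X_h\in\LL_p .
\end{equation}
If $Y=Y_d+\cdots\in\LL_+$ starts in grade $d$, then $d\geq1$, and so
\begin{equation}\label{step}
e^{\ad Y}v=v-[D,Y_d]+(\text{terms of grade}>d+p).
\end{equation}

\begin{lem}\label{rot}
Every first integral $F\in\R[[x,y,z]]$ of a system \eqref{sys} lies in $R$.
\end{lem}

\begin{proof}
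Since $\Theta$ commutes with the field, $\Theta F$ is also a first integral. Suppose it is nonzero. Its part of lowest ordinary degree lies in the image of $\Theta$. It also lies in the kernel of $\Theta$, because $\Theta$ is the linear part of the field. But $\Theta$ is diagonal on the monomials in $x$ and $y\pm iz$, so its image and kernel meet only in $0$. Hence $\Theta F=0$, that is, $F\in R$.
\end{proof}

\section{The infinite level normal form}\label{secNF}

By Lemma~\ref{bracket},
\begin{equation}\label{adD}
[D,\ X_S+\varphi\Theta]=X_{DS}+(D\varphi)\Theta .
\end{equation}
So we only need to understand how $D$ acts on $P:=\R[x,r]$, where
\[
D(x^ir^j)=\eps(i-nj)\,x^{i+p}r^j+i\,x^{i-1}r^{j+1}.
\]
The next lemma is the only computation in the proof.

\begin{lem}\label{key}
The kernel of $D$ on $P$ is $\R[h]$. With congruences taken modulo $2n$,
\[
P=D(P)\oplus\Span\{x^k\mid k\not\equiv-1\},\qquad
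rP=D(rP)\oplus\Span\{x^kr\mid k\not\equiv p\}.
\]
\end{lem}

\begin{proof}
Fix $c\in\{0,1\}$ and an integer $\nu$. Consider $D$ as a map from the part of $r^cP$ of weight $\nu$ to the part of weight $\nu+p$. If $\nu<cn$, the source is zero, and the target is zero or is spanned by one monomial $x^kr^c$ with $k<p$. This agrees with the claim.

Otherwise write $\nu=nm+s$ with $m\ge c$ and $0\le s<n$. The source and the target have the bases
\[
u_j:=x^{\nu-nj}r^j\quad(c\le j\le m),\qquad e_j:=x^{\nu+p-nj}r^j\quad(c\le j\le m'),
\]
where $m'=m+1$ if $s>0$, and $m'=m$ if $s=0$. In these bases $D$ is bidiagonal:
\[
Du_j=\eps(\nu-2nj)\,e_j+(\nu-nj)\,e_{j+1}.
\]
The coefficient of $e_{j+1}$ is nonzero for $j<m'$, and that term is absent for $j=m'$. Therefore
\begin{equation}\label{basis}
e_c,\ Du_c,\ \dots,\ Du_{m'-1}\quad\text{is a basis of the target.}
\end{equation}
There are three cases.
\begin{itemize}
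\item If $s>0$, then \eqref{basis} says that $D$ is injective and that $e_c$ spans a complement to its image.
\item If $s=0$ and $m$ is even, then $h^{m/2}$ lies in the source and $Dh^{m/2}=0$. By \eqref{basis} the kernel has dimension at most one. So $h^{m/2}$ spans the kernel, and again $e_c$ spans a complement to the image.
\item If $s=0$ and $m$ is odd, then the matrix is square and triangular, with nonzero diagonal entries $\eps n(m-2j)$. So $D$ is bijective.
\end{itemize}
The last case is $\nu\equiv n$. This holds exactly when the exponent of $x$ in $e_c$ is congruent to $-1$ (for $c=0$) or to $p$ (for $c=1$).
\end{proof}

Let $\NN$ be the space of fields $X_{rA(x)}+B(x)\Theta$ in which the series $A$ has no term $x^k$ with $k\equiv p$, and $B$ has no term $x^k$ with $k\equiv-1\pmod{2n}$. Equation \eqref{adD} and Lemma~\ref{key} give
\begin{equation}\label{split}
\LL_{d+p}=[D,\LL_d]\oplus\NN_{d+p}\qquad\text{for every integer } d .
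\end{equation}
The systems \eqref{nf}--\eqref{gaps} are precisely the fields $D+\cdots$ with linear part $\Theta$ whose terms of grade greater than $p$ lie in $\NN$.

\begin{lem}\label{sym}
Let $v=X_f+G\Theta=D+\cdots$, where $f\in rR$ and $G(0,0)=1$. Put $\ZZ:=\R[[f]]\,v\oplus\R[[f]]\,\Theta$.
\begin{enumerate}
\item[\rm(a)] The algebra of formal first integrals of $v$ is $\R[[f]]$.
\item[\rm(b)] Every nonzero $Y_d\in\LL_d$ that commutes with $D$ is the lowest term of some $Z\in\ZZ$. If $Y_d\in\LL_+$, one can take $Z\in\LL_+$.
\item[\rm(c)] The centralizer of $v$ in $\LL$ is $\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $vf=0$. A first integral $F$ lies in $R$ by Lemma~\ref{rot}. Its part of lowest weight is annihilated by $D$, so it equals $\gamma h^m$ for some $\gamma\in\R$ and $m\geq0$. Subtract $\gamma f^m$ from $F$ and repeat.

(b) By \eqref{adD} and Lemma~\ref{key}, $Y_d$ is a combination of fields $X_{h^m}$ with $m\ge1$ and $h^m\Theta$ with $m\geq 0$. These are the lowest terms of
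\[
mf^{m-1}(v-\Theta)=X_{f^m}+mf^{m-1}(G-1)\Theta\qquad\text{and}\qquad f^m\Theta ,
\]
respectively. The displayed fields lie in $\ZZ$, and all except $\Theta$ itself lie in $\LL_+$.

(c) The formulas in (b) show that $\ZZ\subset\LL$. Its elements commute with $v$, because $vf=0$ and $[v,\Theta]=0$. Conversely, if $[v,Y]=0$, then the lowest term of $Y$ commutes with $D$. Subtract the field given by (b) and repeat.
\end{proof}

\begin{thm}\label{main}
Let $v$ be given by \eqref{sys}.
\begin{enumerate}
\item[\rm(i)] A scaling followed by an element of $\GG$ sends $v$ to a system $v^{(\infty)}$ of the form \eqref{nf}--\eqref{gaps}.
\item[\rm(ii)] This is the infinite level normal form: two systems of this form that are related by an element of $\GG$ are equal.
\item[\rm(iii)] The algebra of formal first integrals of $v^{(\infty)}$ is $\R[[f]]$, where $f=r\left(\frac12r+A(x)\right)$.
\item[\rm(iv)] The symmetries of $v^{(\infty)}$ in $\LL$ form the space $\R[[f]]\,\Theta\oplus\R[[f]]\,v^{(\infty)}$.
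\end{enumerate}
\end{thm}

\begin{proof}
(i) Scale so that \eqref{lead} holds, and take $d=1,2,\dots$ in turn. By \eqref{split}, the current term of grade $d+p$ is $[D,Y_d]$ plus an element of $\NN$. Since $[D,\Theta]=0$, we may take $Y_d\in\LL_+$. By \eqref{step}, applying $e^{\ad Y_d}$ moves this term into $\NN$ and changes no term of lower grade. The composition of these steps converges in $\GG$ and preserves the linear part $\Theta$.

(ii) Let $v$ and $v'=e^{\ad Y}v$ both be normal forms, with $Y=Y_d+\cdots\in\LL_+$. By \eqref{step} they have the same lowest term $D$, so $v'-v\in\NN$. Equations \eqref{step} and \eqref{split} then force $[D,Y_d]=0$. Lemma~\ref{sym}(b) gives a field $Z=Y_d+\cdots\in\LL_+$ that commutes with $v$. Hence
\[
v'=e^{\ad Y}e^{-\ad Z}v=e^{\ad Y'}v,\qquad Y'=Y-Z-\tfrac12[Y,Z]+\cdots\in\LL_+,
\]
and $Y'$ has only terms of grade greater than $d$. Repeating this, we may make the generator vanish to arbitrarily high grade. Then \eqref{step} gives $v'=v$.

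Parts (iii) and (iv) are Lemma~\ref{sym}(a) and (c).
\end{proof}

No time rescaling was used, and no condition on $g$ was imposed. Only the term $D$ of grade $p$ enters the normalization. In the terminology of \cite{GM}, all levels from $p+1$ onward therefore coincide, including level $p+q+2$.

\section{Parametric normal forms}\label{secPar}

Let $\mu$ be a finite list of parameters. A \emph{deformation} of \eqref{sys} is a field $w\in\LL[[\mu]]$ that equals \eqref{sys} at $\mu=0$. Let $\GG^\mu$ be the group generated by the fields in $\LL[[\mu]]$ whose value at $\mu=0$ lies in $\LL_+$. It contains the translations of $x$ by series in $\mu$ without constant term.

\begin{thm}\label{par}
Scalings, an element of $\GG^\mu$, and a time rescaling that depends only on $\mu$ send any deformation of \eqref{sys} to $w^{(\infty)}=X_f+g\Theta$, where
\begin{equation}\label{pnf}
f=r\Big(\tfrac12r+\sum_{k\ge-1}\alpha_k(\mu)x^{k+1}\Big),\qquad g=1+\sum_{k\ge1}\beta_k(\mu)x^k .
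\end{equation}
Here $\alpha_k(0)=0$ for $k<p$, $\alpha_p(0)=\eps$, and \eqref{gaps} holds identically in $\mu$. Two such families related by an element of $\GG^\mu$ are equal. The algebra of first integrals of $w^{(\infty)}$ is $\R[[f,\mu]]$. Its symmetries in $\LL[[\mu]]$ form the space $\R[[f,\mu]]\,\Theta\oplus\R[[f,\mu]]\,w^{(\infty)}$.
\end{thm}

\begin{proof}
Give each $\mu_i$ weight and grade $n+1$. The least grade in $\LL$ is $\delta(X_r)=-1$, so every term that involves $\mu$ has grade at least $n>p$. After the scaling of Section~\ref{secLie} we thus have $w=D+\cdots$. The generators of $\GG^\mu$, together with $\R\Theta$, make up the part of $\LL[[\mu]]$ of positive grade.

Since $D$ does not involve $\mu$, the splitting \eqref{split} and the description of $\ker D$ apply to the coefficient of each monomial in $\mu$. Lemma~\ref{rot} also holds: count each $\mu_i$ with ordinary degree two, so that $w-\Theta$ raises degrees. The proofs of Lemma~\ref{sym} and Theorem~\ref{main} now apply with $h^m$ and $f^m$ multiplied by monomials in $\mu$.

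They give all the assertions, except that the constant term of $g$ is a series $\omega(\mu)$ with $\omega(0)=1$. Divide the field by $\omega$, and apply the scaling with $\lambda=1$ and $\kappa^2=\omega$. This keeps the term $\frac12r^2$ of $f$, and divides $g$ and every $\alpha_k$ by $\omega$. The result is \eqref{pnf}.
\end{proof}

\begin{rem}\label{shift}
Translations are not used in \cite[Theorem 4.3]{GM}. To omit them, discard the generator $X_r$, which spans $\LL_{-1}$. Since $[D,X_r]=-\eps nX_{x^pr}$, this adds the single field $X_{x^pr}$ to $\NN$. The same induction then gives \eqref{pnf} with one extra coefficient $\alpha_{p-1}(\mu)$. The first integrals and symmetries are described as before, because Lemma~\ref{sym} does not require a normal form. We claim uniqueness only for the version with translations.
\end{rem}

Fix $N\ge p$ and either version of \eqref{pnf}. The $(N+1)$-jet in $(x,y,z)$ involves the coefficients $\alpha_k$ and $\beta_k$ with $k\le N$. List those that are not required to vanish as $\alpha_{n_1},\dots,\alpha_{n_s}$ and $\beta_{m_1},\dots,\beta_{m_t}$. Call the deformation \emph{non-degenerate} if their differentials at $\mu=0$ are linearly independent.

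\begin{cor}
After a reparametrization, the $(N+1)$-jet of the normal form of a non-degenerate deformation is $X_{f_N}+g_N\Theta$, where
\[
f_N=r\Big(\tfrac12r+\sum_{i=1}^s\big(\alpha_{n_i}(0)+\mu_i\big)x^{n_i+1}\Big),\qquad
g_N=1+\sum_{i=1}^t\big(\beta_{m_i}(0)+\mu_{s+i}\big)x^{m_i}.
\]
Its first integrals and symmetries are those of Theorem~\ref{par}, with $f_N$ in place of $f$ and the jet in place of $w^{(\infty)}$.
\end{cor}

\begin{proof}
By the formal inverse function theorem, the series $\alpha_{n_i}(\mu)-\alpha_{n_i}(0)$ and $\beta_{m_i}(\mu)-\beta_{m_i}(0)$ can be taken as the first $s+t$ parameters. The jet is again a family of the form \eqref{pnf}.
\end{proof}

If only some of the coefficients have independent differentials, the same argument turns those coefficients into parameters.

\section{Examples}\label{secEx}

The correction to the symmetries needs no example, since $f^kv^{(\infty)}$ commutes with $v^{(\infty)}$ and is not a multiple of $\Theta$. The two examples below concern the extra condition on the $\beta_k$. Besides changes of coordinates, \cite{GM} allows a constant time rescaling in a rotating frame. This replaces $\Theta+V$ by $\Theta+\tau V$ with $\tau\neq0$, and we allow it as well.

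\begin{exm}\label{ex1}
Let $p,q\ge1$ and $l>q$, with $l\equiv p+q$ and with neither $q$ nor $l$ congruent to $-1$ modulo $2n$. Consider
\[
v=D+(1+x^q+x^l)\Theta .
\]
We show that every normal form obtained from $v$ by scalings, time rescalings and elements of $\GG$ has the same $p$ and $q$, and has $\beta_l\ne0$.

Scalings normalize $\GG$, and time rescalings commute with both, so we may apply these two operations first. They produce a field
\[
X_{ar^2+bx^nr}+(1+b_1x^q+b_2x^l)\Theta,\qquad abb_1b_2\ne0 .
\]
Elements of $\GG$ preserve the lowest term. If one of them sends this field to a normal form, then $a=\frac12$ and $b=\pm1$, so the field is itself a normal form. By Theorem~\ref{main}(ii) the two are equal, and $\beta_l=b_2\neq0$.
\end{exm}

\begin{exm}\label{ex2}
This example is independent of Section~\ref{secNF}. Let $v=\Theta+V$ be the system
\[
\dot x=y^2+z^2+x^2,\qquad \dot y=z(1+x+x^2)-xy,\qquad \dot z=-y(1+x+x^2)-xz .
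\]
Suppose that an \emph{arbitrary} formal diffeomorphism $\Phi$ sends $\omega\Theta+\tau V$, with $\omega\tau\ne0$, to a system $v'$ of the form \eqref{nf}. We show that $v'$ has $p=q=1$ and $\beta_2\ne0$, whereas \cite[Theorem 3.5]{GM} would give $\beta_2=0$.

The eigenvalues force $\omega=\pm1$. After the reflection $z\mapsto-z$, if necessary, we may assume $\omega=1$. On each jet space, $\Theta$ is the semisimple part of both fields, so $\Phi$ preserves $\Theta$. The linear part of $\Phi$ is therefore a scaling composed with a rotation. Applying it first, we may assume that $\Phi$ is tangent to the identity and acts on
\[
\Theta+X_{ar^2+bx^2r}+(b_1x+b_2x^2)\Theta,\qquad abb_1b_2\neq0 .
\]
Such a $\Phi$, preserving $\Theta$, does not change quadratic terms. Hence $v'$ has $p=1$ and $\beta_1=b_1\neq0$, and the common quadratic part is
\[
Q=(r+\eps x^2)\partial_x-2\eps xr\,\partial_r+b_1x\Theta,\qquad\text{where}\quad r\partial_r:=\tfrac12(y\partial_y+z\partial_z).
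\]
The cubic parts differ by $[Q,W]$ for some quadratic field $W$ that commutes with $\Theta$. Writing $W=(c_1x^2+c_2r)\partial_x+c_3xr\,\partial_r+c_4x\Theta$, we find
\begin{align*}
[Q,W]={}&(2c_1-4\eps c_2-c_3)\,xr\,\partial_x+\big((c_3+2\eps c_2)r+\eps(c_3+2c_1)x^2\big)\,r\partial_r\\
&+\big((c_4-b_1c_2)r+(\eps c_4-b_1c_1)x^2\big)\Theta .
\end{align*}
This must equal $\alpha_2(x^3\partial_x-3x^2r\,\partial_r)+(\beta_2-b_2)x^2\Theta$. The term $x^3\partial_x$ gives $\alpha_2=0$. The terms in $\partial_r$ then give $c_1=\eps c_2$, and the term $r\Theta$ gives $c_4=b_1c_2$. Therefore
\[
\beta_2-b_2=\eps c_4-b_1c_1=0,
\]
and $\beta_2\neq0$.
\end{exm}

\begin{rem}
The proof of \cite[Theorem 3.5]{GM} uses the bracket of $X_{h^{k+1}}$ with $x^q\Theta$ to remove the additional phase terms. However,
\[
[X_{h^{k+1}},\,x^q\Theta]=(k+1)h^kD(x^q)\,\Theta=[D,\ (k+1)h^kx^q\,\Theta].
\]
This bracket already lies in the image of $\ad D$, so it removes nothing new. The identity holds for every value of the coefficient of $x^nr$ in $h$, transcendental or not. Two passages by the same authors agree with the corrected statement. The formula in \cite[Proposition 5.1]{GM} retains the term $x^2\Theta$ when $p=1$, and \cite[Section 4.1]{GM2} refers to these generators as symmetries of the volume-preserving system.
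\end{rem}

\end{document}
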